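\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ring}{\mathfrak{o}}
\newcommand{\zzz}{\mathfrak{z}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\slz}{\mathrm{SL}_2(\Z)}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Petersson products of meromorphic weight one modular forms and heights of Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

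\begin{document}
\maketitle

\begin{abstract}
Viazovska showed that the regularized Petersson product of a binary theta series with a weakly holomorphic modular form of weight 1 is the logarithm of an algebraic number, and she factored this number. We extend her theorem to meromorphic forms with simple poles at CM points of the same imaginary quadratic field, for every discriminant and level. The poles contribute N\'eron local heights of explicit Heegner points on an elliptic curve with complex multiplication. With these included, the factorization formula holds unchanged at all primes not dividing the level and the conductors of the poles. As a consequence we evaluate weight one harmonic Maass forms at CM points.
\end{abstract}

\section{Introduction}\label{sec: intro}
This paper is about the Petersson product of a binary theta series with a modular form of weight one that may have poles inside the upper half-plane $\h$.

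Let $\Theta$ be the vector valued theta series of a positive definite even binary lattice, and let $f$ be a modular form of weight 1 with the same representation. Put
\begin{equation}\label{eqn: pet}
(f,\Theta)^{\reg}:=\lim_{T\to\infty}\int_{\mathcal F_T}\langle f(\tau),\overline{\Theta(\tau)}\rangle\,v^{-1}\,du\,dv,
\end{equation}
where $\tau=u+iv$ and $\mathcal F_T$ is the standard fundamental domain of $\slz$ cut off at $v=T$. Suppose that the lattice has prime discriminant $-D$ and that $f$ is weakly holomorphic, with integral coefficients and no constant term. Viazovska \cite[Theorem 1]{Via} expressed \eqref{eqn: pet} as the logarithm of a number in the Hilbert class field of $\Q(\sqrt{-D})$ and found its valuations at the primes not dividing $D$. Duke and Li \cite{DL} obtained the algebraicity independently, Ehlen \cite{Eh} treated composite discriminants, and the average over a genus is due to Schofer \cite{Sch}. There are analogues for indefinite theta series \cite{CL} and for Hilbert theta series \cite{Li}. In these results the poles of $f$ are confined to the cusps.

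A simple pole is integrable, so \eqref{eqn: pet} also makes sense when $f$ has simple poles in $\h$. The Borcherds product used in \cite{Via} is then no longer available. We determine \eqref{eqn: pet} when the poles lie in the quadratic field attached to $\Theta$.

Some notation is needed for the statement. Let $K=\Q(\sqrt{-D})\subset\Qb\subset\C$ be any imaginary quadratic field, of discriminant $-D$. Let $E$ be an elliptic curve over $\Qb$ with $\End E=\ring_K$, acting on the Lie algebra through the inclusion of $K$ in $\Qb$. Put $\hat\Lambda=\prod_pT_pE$ and $\hat W=\hat\Lambda\otimes\Q$. Then $\End\hat W=\hat K\oplus\hat U$, where $\hat U$ consists of the $K$-antilinear maps. Fix a compact open subgroup $\hat N\subset\hat U$ on which $\det$ is integral, and let $\hat N'$ be its dual. Let $S$ be a finite set of primes containing the divisors of $D$, such that $\hat N_p=\hat U_p\cap\End T_pE$ for $p\notin S$.

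For an archimedean place $w$ of $\Qb$, the homology $W_w$ of $E$ at $w$ is a rational structure on $\hat W$. Thus $N_w=\hat N\cap\End W_w$ is a positive definite even lattice for the form $-\det$. Its theta series
$$\Theta_w(\tau)=\sum_{\nu\in\hat N'/\hat N}e_\nu\sum_{x\in\nu+N_w}\e(-\det(x)\tau),\qquad \e(\tau)=e^{2\pi i\tau},$$
has weight 1 and a representation $\rho$ that does not depend on $w$. For a place $w$ above an inert prime $p\notin S$, let $\overline E_w$ be the reduction of $E$. Let $r_{w,\nu}(t)$ be the number of antilinear elements of degree $t$ in $\End(\overline E_w)\otimes\Z_{(p)}$ that lie in $\nu+\hat N$ away from $p$.

We write $\lambda_w$ for the N\'eron local height on $E$ (Section \ref{sec: height}), with the convention $\lambda_w(0)=0$. The absolute value $|\cdot|_w$ extends the usual one on $\Q$. For $\alpha=\prod\alpha_j^{\gamma_j}\in\Qb^\times\otimes\Qb$ we put $\log|\alpha|_w=\sum\gamma_j\log|\alpha_j|_w$. Here the exponents $\gamma_j$ are fixed complex numbers, on which $w$ does not act. A meromorphic modular form is called \emph{admissible} if its Fourier coefficients at infinity are algebraic, and its poles in $\h$ are simple and lie at points of $K$ whose conductors are divisible only by primes of $S$.

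\begin{theorem}\label{thm: main}
Let $f$ be an admissible form of weight 1 and representation $\rho$, with the expansion $f=\sum_\nu e_\nu\sum_tc_\nu(t)\e(t\tau)$ for large $v$, and assume that $c_0(0)=0$. Then there are morphisms $\phi_i:X(M)\to E$, numbers $\beta_i\in\Qb$ and an element $\alpha\in\Qb^\times\otimes\Qb$ with the following property. Let $\zzz\in X(M)$ be the point above $j(E)$ fixed in Section \ref{sec: lattices}, and put
$$P_i=\phi_i(\zzz),\qquad n_w=\sum_i\beta_i\,\lambda_w(P_i)-\log|\alpha|_w .$$
Then for every archimedean place $w$ of $\Qb$
\begin{equation}\label{eqn: arch}
n_w=\tfrac12\,(f,\Theta_w)^{\reg},
\end{equation}
and for every place $w$ above a prime $p\notin S$
\begin{align}
n_w&=\log p\sum_{t>0}\sum_\nu c_\nu(-t)\,r_{w,\nu}(t)\,\frac{1+\ord_pt}{2}&&\text{if $p$ is inert in $K$},\label{eqn: inert}\\
n_w&=0&&\text{if $p$ splits in $K$}.\label{eqn: split}
\end{align}
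The level $M$ is divisible only by primes of $S$. The $\phi_i$ and $\beta_i$ are read off from the residues of $f$ by \eqref{eqn: mu}, \eqref{eqn: mu algebraic} and \eqref{eqn: residues}. They are absent if $f$ is holomorphic on $\h$.
\end{theorem}

Summing over all places removes $\alpha$ and leaves the N\'eron--Tate heights $\hat h(P_i)$.

\begin{corollary}\label{cor: height}
If $k$ is a number field over which $E$, the $P_i$ and $\alpha$ are defined, then
$$\sum_{w\nmid S}\frac{[k_w:\Q_w]}{[k:\Q]}\,n_w\equiv\sum_i\beta_i\,\hat h(P_i)\quad\Big(\mathrm{mod}\ \sum_{p\in S}\Qb\log p\Big).$$
\end{corollary}

This is a formula of Gross--Zagier type \cite{GZ}, and Theorem \ref{thm: main} refines it place by place. The second consequence concerns the harmonic Maass forms constructed in \cite{DL} and \cite{Eh}. Let $\Omega\neq0$ be a period of an algebraic invariant differential on $E$.

\begin{corollary}\label{cor: values}
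Let $\widetilde\Theta$ be a harmonic weak Maass form of weight 1 with $\xi\widetilde\Theta=\Theta_w$. Assume that the coefficients of nonzero index of its holomorphic part are $\Qb$-linear combinations of logarithms of positive algebraic numbers. Then for $\tau_0\in K\cap\h$ each component of $\frac\pi\Omega\widetilde\Theta(\tau_0)$ is a $\Qb$-linear combination of such logarithms and of values of $\lambda_w$ at Heegner points of $E$.
\end{corollary}

\begin{remark}
The setting of \cite{Via} is $D$ prime, $\hat N=\hat U\cap\End\hat\Lambda$ and $S=\{D\}$. If $E$ is $\C/\mathfrak a$ at $w$, then $N_w$ is the lattice of the class of $\mathfrak a^2$, so every class occurs. The $r_{w,\nu}(t)$ are then the ideal counts used there. Without poles in $\h$, Theorem \ref{thm: main} is the result of \cite{Via} and \cite{Eh}, up to the normalization of $\alpha$ and in $\Qb^\times\otimes\Qb$. The multiplicity in \eqref{eqn: inert} is that of Gross \cite{Gr}. The 2012 version of \cite{Via} has $\ord_pt$ in its place, and the two agree when $\ord_pt=1$. The description of the lattices by antilinear endomorphisms is taken from \cite{KRY}.
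\end{remark}

\begin{remark}
The right sides of \eqref{eqn: arch}--\eqref{eqn: split} form an Arakelov divisor away from $S$. Viazovska's theorem says that it is principal. When $f$ has poles, its class is a value of the class group pairing of Mazur and Tate \cite{MT}. The points $P_i$ can have infinite order, as in the example below.
\end{remark}

\begin{remark}
Several questions remain open. We do not compute $n_w$ above $S$, except in the example, and we do not bound the denominators of the exponents. Poles of higher order lead to theta series of weight greater than 2 in Section \ref{sec: weight two}. There we expect heights of generalized Heegner cycles \cite{BDP}, but we do not prove this. For poles outside $K$ we have no formula.
\end{remark}

As in \cite{Via}, an embedding argument turns $(f,\Theta_w)^{\reg}$ into the value at $\zzz$ of a theta lift to a modular curve. Because of the poles this lift is not harmonic. A symmetry of the theta kernel shows that its Laplacian is built from theta series of weight two, and so is the Laplacian of a sum of local heights pulled back from $E$. The difference is a harmonic function with algebraic Fourier coefficients. W\"ustholz's analytic subgroup theorem then shows that it is the logarithm of a rational function. This step takes the place of the Borcherds product. The use of transcendence to prove that a divisor is principal goes back to Scholl \cite{Scholl}; see also \cite{BO}.

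Sections \ref{sec: lattices} and \ref{sec: theta} introduce the lattices and the theta kernel, and Section \ref{sec: height} collects what we need about local heights. In Section \ref{sec: weight two} we construct the maps $\phi_i$, and in Section \ref{sec: lift} we compute the lift. Section \ref{sec: embedding} contains the embedding argument and Section \ref{sec: heegner} treats the finite places. The results above are proved in Section \ref{sec: proof}. The last section is devoted to the following example.

\medskip\noindent{\bf Example.} Let $K=\Q(\sqrt{-7})$ and $E=X_0(49)$, so that $j(E)=-3375$. For $\nu\in\ring_K/\sqrt{-7}\,\ring_K$ put $\theta_\nu=\sum_{a\equiv\nu}\e(\Nm(a)\tau/7)$. Then
\begin{equation}\label{eqn: example}
\int_{\slz\backslash\h}\frac{\sum_\nu|\theta_\nu(\tau)|^2}{j(\tau)+3375}\,\frac{du\,dv}{v}=\frac1{85050}\Big(\log7+\sum_P\hat h(P)\Big),
\end{equation}
where $P$ runs over the 56 Heegner points $z\in X_0(49)$ with $j(7z)=-3375$.

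\section{Lattices and the modular curve}\label{sec: lattices}
We use vector valued modular forms for the Weil representation as in \cite{Bo1} and \cite[Section 2]{Via}, always for the quadratic form $-\det$. The representation has algebraic matrix entries and is trivial on a congruence subgroup. Hence the components of an admissible form are modular forms over $\Qb$ for some $\Gamma(M')$.

Fix an equation $Y^2=4X^3-g_2X-g_3$ for $E$ with $g_2^3-27g_3^2=1$, and put $\omega=dX/Y$. We identify an archimedean place with the embedding $w:\Qb\to\C$ that induces it and is the identity on $K$. The inclusion is denoted by $w_0$. Let $\Lambda_w\subset\C$ be the period lattice of $(E_w,\omega_w)$ and $A_w$ its covolume, so that $W_w=\Q\Lambda_w$. Put
$$\|a\|^2=|a|^2/A_w,\qquad\langle a,b\rangle=\Im(\overline ab)/A_w .$$
We take $\Omega\in\Lambda_{w_0}$. The curves $E_w$ and the complex conjugate of $E$ are isogenous to $E$, so $W_w$ and $\overline\Omega$ lie in $\Omega\Qb$.

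The following classical fact is in \cite[Sections 5.1 and 6.3]{Za}. Let $F$ be a meromorphic modular form of weight $k$ over $\Qb$, let $\tau_0\in K\cap\h$, and put $\zeta=(\tau-\tau_0)/(\tau-\overline\tau_0)$. Then
\begin{equation}\label{eqn: CM Taylor}
(1-\zeta)^{-k}F\in(\Omega/\pi)^k\,\Qb((\Omega^2\zeta/\pi)).
\end{equation}

For $M\ge3$ let $X(M)$ be the compactified moduli space of elliptic curves $E'$ with a symplectic isomorphism $\eta':\mu_M\oplus\Z/M\to E'[M]$. The point $z=x+iy\in\h$ corresponds to $\C/(\Z+\Z z)$, with $\e(1/M)\mapsto1/M$ and $1\mapsto z/M$. This curve is smooth over $\Z[1/M]$ with connected geometric fibres. The cusp $\infty$ is rational, with the formal parameter $q^{1/M}=\e(z/M)$.

Put
$$\hat V=\Hom\big(\hat\Z(1)\oplus\hat\Z,\hat W\big)=\hat W(-1)\oplus\hat W .$$
The Weil pairing defines the quadratic form $\deg\ell=\langle\ell_1,\ell_2\rangle$ on $\hat V$. Fix a symplectic isomorphism $\eta:\hat\Z(1)\oplus\hat\Z\to\hat\Lambda$. It identifies $(\hat V,\deg)$ with $(\End\hat W,\det)$ and defines the point $\zzz=(E,\eta)$ of $X(M)(\Qb)$. We work with the lattice
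$$\hat L=D\hat\ring_K\oplus\hat N\subset\hat V .$$
For $p\notin S$ we have $\hat L_p=\End T_pE$. Choose $M$, with prime factors in $S$, so divisible that the symplectic automorphisms of $\hat\Z(1)\oplus\hat\Z$ congruent to 1 modulo $M$ fix each coset of $\hat L$ in $\hat L'$.

We regard the basis vector of a coset as its characteristic function. A form $h$ for $\hat L$ is then a family of functions on $\hat V$, and we write $h(\tau)(\ell)=\sum_tc_h(t,\ell)\e(t\tau)$. A quasi-isogeny $\ell:E'\to E$ gives an element of $\hat V$ once $\eta'$ is lifted symplectically to $\hat\Z$, and $c_h(t,\ell)$ does not depend on the lift. So we obtain a divisor on $X(M)$ over $\Qb$,
\begin{equation}\label{eqn: Z}
Z(h)=\sum_{(E',\eta')}\ \sum_{\ell:E'\to E}c_h(-\deg\ell,\ell)\cdot(E',\eta').
\end{equation}

An archimedean place $w$ trivializes $\hat\Z(1)$ by means of the roots of unity $w^{-1}(\e(1/n))$. This embeds $W_w$ in $\hat W(-1)$, and $W_w^2$ in both $\hat V$ and $\hat W(-1)^2$. A vector $\ell\in W_w^2$ is the linear map $\Q+\Q z\to W_w$ with $1\mapsto\ell_1$ and $z\mapsto\ell_2$. A nonzero $\ell$ is a quasi-isogeny exactly when $\ell_2=z\ell_1$.

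\section{Theta functions and a see-saw identity}\label{sec: theta}
Put $R(\ell,z)=\|\ell_2-z\ell_1\|^2/4y$, so that $R(\ell,z)+\deg\ell=\|\ell_2-\overline z\ell_1\|^2/4y$. For a Schwartz function $\varphi$ on $\hat V$ or on $\hat W(-1)^2$ let
$$\Kk_w(\tau,z;\varphi)=v\sum_{\ell\in W_w^2}\varphi(\ell)\,\e(\deg(\ell)\tau)\,e^{-4\pi vR(\ell,z)} .$$
This is the Siegel theta function of signature $(2,2)$ with one of its two orthogonal variables fixed at $E_w$. If $h$ has weight 0 for $\hat L$, then $\Kk_w(\tau,z;h(\tau))$ is invariant under $\slz$ in $\tau$ and under $\Gamma(M)$ in $z$, by \cite[Theorem 4.1]{Bo1}.

For $\varphi$ on $\hat V$ define a function on $\hat W(-1)^2$ by
$$\hat\varphi(\ell_1,\ell_2)=\int_{\hat W}\varphi(\ell_1,m)\,\e(\langle\ell_2,m\rangle)\,dm .$$
Here $\hat\Lambda$ has volume 1 and the argument of $\e$ is read in $\Q/\Z$. This definition does not involve $w$. The symmetry in the next lemma is known, for instance from string theory \cite{DVV}.

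\begin{lemma}\label{lemma: kernel}
(i) $\Kk_w(\tau,z;\varphi)=\Kk_w(z,\tau;\hat\varphi)$.\\
(ii) $y^2(\partial_x^2+\partial_y^2)\Kk_w=v^2(\partial_u^2+\partial_v^2)\Kk_w$.\\
(iii) With $a=\ell_2-\overline\tau\ell_1$ and $b=\ell_2-\tau\ell_1$ we have
$$\partial_\tau\Kk_w(\tau,z;\varphi)=\frac{\pi y^2}{2iv^2}\sum_{\ell\in W_w^2}\hat\varphi(\ell)\,\frac{a\overline b}{A_w}\,\e\Big(\frac{\|a\|^2z-\|b\|^2\overline z}{4v}\Big).$$
\end{lemma}
\begin{proof}
Rescale so that $A_w=1$. For fixed $\ell_1$ put
$$F(m)=v\,\e(\langle\ell_1,m\rangle\tau)\,e^{-\pi v|m-z\ell_1|^2/y}.$$
Substitute $m=z\ell_1+\xi$ and use $\int_\C e^{-\pi c|\xi|^2+\pi(A\xi+B\overline\xi)}d\xi=c^{-1}e^{\pi AB/c}$. We find that $\int_\C F(m)\e(-\langle\ell_2,m\rangle)\,dm$ equals
\begin{multline*}
y\exp\Big(-\frac{\pi y}v(\tau\overline\ell_1-\overline\ell_2)(\tau\ell_1-\ell_2)\Big)\,\e\big(\tau y|\ell_1|^2-\langle\ell_2,z\ell_1\rangle\big)\\
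=y\,\e(\deg(\ell)z)\,e^{-4\pi yR(\ell,\tau)} .
\end{multline*}
Poisson summation gives (i). Each operator in (ii) multiplies the term of index $\ell$ by $16\pi^2v^2R(R+\deg\ell)-4\pi v(2R+\deg\ell)$. Part (iii) follows from (i), because $\deg\ell=(|a|^2-|b|^2)/4v$, $R(\ell,\tau)=|b|^2/4v$ and $\partial_\tau R(\ell,\tau)=-a\overline b/8iv^2$.
\end{proof}

For a form $h$ of weight 0 for $\hat L$ and for $x\in\hat U$ put
\begin{equation}\label{eqn: T}
(T_{L,N}h)(\tau)(x)=\sum_{k\in K}h(\tau)(k+x)\,\e(\Nm(k)\tau).
\end{equation}
This is the map of \cite[Section 4]{Via}. It produces forms of weight 1 and representation $\rho$. At the point $\zzz$ we have $W_w^2=\End W_w=K\oplus\Q N_w$ and $R(k+x,\zzz)=-\det x$. This gives the see-saw identity
\begin{equation}\label{eqn: see-saw}
\Kk_w(\tau,\zzz;h(\tau))=v\,\big\langle T_{L,N}h(\tau),\overline{\Theta_w(\tau)}\big\rangle .
\end{equation}

\section{Local heights}\label{sec: height}
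We normalize $\lambda_w$ as in \cite[Chapter VI]{Sil}, so that
$$\hat h(P)=\sum_w\frac{[k_w:\Q_w]}{[k:\Q]}\lambda_w(P),\qquad P\in E(k).$$
At an archimedean place, for $t\in\C\smallsetminus\Lambda_w$,
\begin{equation}\label{eqn: lambda}
\lambda_w(t)=-\log\big|\sigma(t)e^{-s_2t^2/2}\big|+\frac\pi2\|t\|^2 .
\end{equation}
Here $\sigma$ is the Weierstrass function and $s_2$ is the value at $\Lambda_w$ of the nonholomorphic Eisenstein series of weight 2. The number $s_2$ is algebraic because $E$ has complex multiplication \cite[Section 6.3]{Za}. At a place above $p$ the curve $E$ has good reduction, and $\lambda_w(P)=(P\cdot0)_w\log p$. Intersection numbers are normalized by $\ord_wp=1$. Since our equation has discriminant 1, at every place
\begin{equation}\label{eqn: lambda at 0}
\lambda_w(P)+\log|2X(P)/Y(P)|_w\to0\qquad(P\to0).
\end{equation}

Consider a family of functions on $X(M)$, one for each place, of the form
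\begin{equation}\label{eqn: G}
G_w=\sum_i\beta_i\,\lambda_w\circ\phi_i-\log|\Psi|_w ,
\end{equation}
with nonconstant $\phi_i:X(M)\to E$ over $\Qb$, $\beta_i\in\Qb$ and $\Psi\in\Qb(X(M))^\times\otimes\Qb$. Put $\dv G=\sum\beta_i\phi_i^*(0)+\dv\Psi$.

\begin{lemma}\label{lemma: G}
(i) Let $z_0\in X(M)(\Qb)$ have multiplicity $m$ in $\dv G$, and let $s$ be a local parameter at $z_0$ over $\Qb$. There is an $\alpha\in\Qb^\times\otimes\Qb$ such that for all $w$
$$\lim_{z\to z_0}\big(G_w(z)+m\log|s(z)|_w\big)=\sum_i\beta_i\lambda_w(\phi_i(z_0))-\log|\alpha|_w .$$
(ii) If $X(M)$ has good reduction at $w\mid p$, then $G_w(z)-(z\cdot\dv G)_w\log p$ is constant.
\end{lemma}
\begin{proof}
By \eqref{eqn: lambda at 0}, we can take for $\alpha$ the leading coefficient at $z_0$ of $\Psi\prod\phi_i^*(2X/Y)^{\beta_i}$, the product being over the $i$ with $\phi_i(z_0)=0$. For (ii), each $\phi_i$ extends to the smooth models by the N\'eron mapping property. So $G_w/\log p$ is the intersection number with a divisor on the model of $X(M)$ that extends $\dv G$. The special fibre is irreducible, so the vertical part contributes a constant.
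\end{proof}

The next lemma recognizes the functions $\log|\Psi|$ among harmonic functions. It uses the analytic subgroup theorem \cite{Wu}, \cite[Chapter 6]{HW} in the following form. \emph{Let $\mathcal G$ be a commutative algebraic group over $\Qb$, let $\gamma\in\mathrm{Lie}\,\mathcal G_\C$ satisfy $\exp\gamma\in\mathcal G(\Qb)$, and let $l$ be a $\Qb$-linear form on $\mathrm{Lie}\,\mathcal G$ with $l(\gamma)=0$. Then there is an algebraic subgroup $\mathcal G'$ over $\Qb$ with $\gamma\in\mathrm{Lie}\,\mathcal G'_\C\subset\ker l$.}

\begin{lemma}\label{lemma: Wustholz}
Let $C$ be a smooth projective connected curve over $\Qb\subset\C$, let $\Sigma\subset C(\Qb)$ be finite, and let $F$ be a complex valued harmonic function on $C(\C)\smallsetminus\Sigma$. Suppose that $\partial F$ and $\partial\overline F$ have at most simple poles and are defined over $\Qb$. Then $F+\log|\Psi|$ is constant for some $\Psi\in\Qb(C)^\times\otimes\Qb$.
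\end{lemma}
\begin{proof}
Let $\mathcal J$ be the generalized Jacobian of modulus $\Sigma$. It is an extension of the Jacobian $J$ by a torus, and its period lattice is $H_1(C(\C)\smallsetminus\Sigma,\Z)$. The forms $\partial F$ and $\partial\overline F$ are the pullbacks of invariant forms $l_1$ and $l_2$ on $\mathcal J$, defined over $\Qb$.

Let $\overline{\mathcal J}$ be the complex conjugate group. Put $\mathcal G=\mathcal J\times\overline{\mathcal J}$ and $l=l_1+\overline l_2$. For every period $\gamma$ we have $l(\gamma,\overline\gamma)=\int_\gamma dF=0$. So $l$ vanishes on a connected algebraic subgroup $\mathcal G'$ whose Lie algebra contains all the $(\gamma,\overline\gamma)$. The images of these vectors span $\mathrm{Lie}(J\times\overline J)$ over $\C$. Therefore $\mathcal G'$ maps onto $J\times\overline J$, and $\mathcal G/\mathcal G'$ is a torus.

It follows that $l$ is a $\Qb$-linear combination of logarithmic derivatives of characters of $\mathcal G$. Restricting to $\mathcal J$ and then to $C\smallsetminus\Sigma$ we get $\partial F=-\frac12d\log\Psi$ for some $\Psi$. Now $F+\log|\Psi|$ is antiholomorphic with at most logarithmic singularities, and hence constant.
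\end{proof}

\section{Theta series of weight two}\label{sec: weight two}
Let $\varphi$ be a Schwartz function on $\hat W(-1)$ with algebraic values, and let $\kappa$ be a positive rational multiple of $\sqrt D$. Then
$$\vartheta_w(z)=\sum_{a\in W_w}\varphi(a)\,a\,\e(\kappa\|a\|^2z)$$
is a cusp form of weight 2. By a theorem of Hecke \cite{He} and Shimura \cite{Sh}, such a form is a linear combination of pullbacks of $\omega$ under morphisms from modular curves to $E$. We need a single such expression that is valid at all archimedean places. For $\phi:X(M)\to E$ over $\Qb$ write $\phi_w^*\omega_w=\phi_w'(z)\,dz$.

\begin{lemma}\label{lemma: reciprocity}
If $\vartheta_{w_0}$ has level $M$, there are $\gamma_i\in\Qb$ and $\phi_i:X(M)\to E$ over $\Qb$ with $\phi_i(\infty)=0$ such that
$$\vartheta_w=\frac\Omega{2\pi i}\sum_i\gamma_i\,\phi'_{i,w}\qquad\text{for all archimedean }w.$$
\end{lemma}
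\begin{proof}
The theorem just quoted gives such an identity at $w_0$, after taking traces to level $M$. Write
$$\vartheta_w=\Omega\sum_md_w(m)\e(mz),\qquad\phi'_{i,w}=2\pi i\sum_mw(b_i(m))\e(mz).$$
The numbers $d_w(m)$ and $b_i(m)$ are algebraic, so the $\gamma_i$ can be chosen algebraic. Fix $w$ and $m$. We must show that $d_w(m)=\sum\gamma_i\,w(b_i(m))$.

Choose $n$ such that $\varphi$ is a function on $n^{-1}\hat\Lambda(-1)/n\hat\Lambda(-1)$. Let $k\supset K$ be a Galois number field that contains the $\gamma_i$, the values of $\varphi$ and $W_w/\Omega$, and over which $E$, the points of $E[n^2]$, the $\phi_i$ and the isogenies $E_w\to E$ are defined. Let $\mathfrak P$ be a prime of $k$, above a sufficiently large $p$, whose Frobenius element is $w|_k$. There are infinitely many such primes. Since $w$ is trivial on $K$, we have $p=\mathfrak p\overline{\mathfrak p}$ in $K$, with $\mathfrak P\mid\mathfrak p$.

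By the theory of complex multiplication \cite[Chapter II]{Sil}, the Frobenius map modulo $\mathfrak P$ lifts to an isogeny $E\to E_w$. It has kernel $E[\mathfrak p]$ and agrees with $w$ on $E[n^2]$. The dual isogeny is multiplication by a number $\delta\in k$, and $\delta\Lambda_w=\overline{\mathfrak p}\Lambda_{w_0}$. The reduction of $\delta$ is the Hasse invariant of $(E,\omega)$, which is nonzero. The Cartier operator commutes with $\phi_i^*$, and so
\begin{equation}\label{eqn: Cartier}
b_i(pm)\equiv\delta\,b_i(m)^p\equiv\delta\,w(b_i(m))\pmod{\mathfrak P}.
\end{equation}

The automorphism $w$ acts on $\mu_{n^2}$ by $p$, and $pw^{-1}$ agrees with $\delta$ on $E_w[n^2]$. Therefore $a\in n^{-1}\Lambda_w$ and $\delta a\in n^{-1}\Lambda_{w_0}$ have the same image in $n^{-1}\hat\Lambda(-1)/n\hat\Lambda(-1)$. Moreover $\|\delta a\|^2=p\|a\|^2$. A vector that contributes to $d_{w_0}(pm)$ lies in exactly one of $\mathfrak pn^{-1}\Lambda_{w_0}$ and $\overline{\mathfrak p}n^{-1}\Lambda_{w_0}$. Those of the first kind contribute 0 modulo $\mathfrak P$, and those of the second kind contribute $\delta\,d_w(m)$.

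Comparing with \eqref{eqn: Cartier} and cancelling $\delta$, we obtain the required equality modulo $\mathfrak P$. It holds modulo infinitely many primes, so it is exact.
\end{proof}

Now let $h$ be an admissible form of weight 0 for $\hat L$. For a pole $\tau_0$ put $v_0=\Im\tau_0$ and $\varphi_{\tau_0}=\res_{\tau_0}h(\tau)\,d\tau$. Let $\epsilon_{\tau_0}$ be the order of the stabilizer of $\tau_0$ in $\mathrm{PSL}_2(\Z)$. With $a=\ell_2-\overline\tau_0\ell_1$ and $b=\ell_2-\tau_0\ell_1$ define
\begin{equation}\label{eqn: mu}
\mu_w(z)=\sum_{\tau_0\in\slz\backslash\h}\frac{\pi i}{2\epsilon_{\tau_0}v_0^2}\sum_{\ell\in W_w^2}\hat\varphi_{\tau_0}(\ell)\,\frac{a\overline b}{A_w}\,\e\Big(\frac{\|a\|^2z-\|b\|^2\overline z}{4v_0}\Big).
\end{equation}

\begin{lemma}\label{lemma: mu}
After multiplying $M$ by primes of $S$, there are $\beta_i\in\Qb$ and nonconstant $\phi_i:X(M)\to E$ over $\Qb$ with $\phi_i(\infty)=0$ such that
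\begin{equation}\label{eqn: mu algebraic}
\mu_w(z)=\sum_i\beta_i\,\|\phi'_{i,w}(z)\|^2\qquad\text{for all archimedean }w.
\end{equation}
\end{lemma}
\begin{proof}
Since $\tau_0\in K$, the map $\ell\mapsto(a,b)$ is an automorphism of $\hat W(-1)^2$ that preserves every $W_w^2$. By \eqref{eqn: CM Taylor} the values of $\hat\varphi_{\tau_0}$ lie in $\pi\Omega^{-2}\Qb$. So $\hat\varphi_{\tau_0}$ is $\pi\Omega^{-2}$ times a finite sum of products $\varphi(a)\overline{\varphi^*(b)}$ with algebraic values. Hence $\mu_w$ is a sum of terms $\pi^2\Omega^{-2}\vartheta_w\overline{\vartheta^*_w}/A_w$, with algebraic coefficients independent of $w$.

Let $p\notin S$. The $p$-component of $\hat\varphi_{\tau_0}$ is the characteristic function of the unimodular lattice $T_pE(-1)^2$. The lattice $\mathfrak c=\Z_p+\Z_p\tau_0$ is a fractional ideal of $\ring_K\otimes\Z_p$, and $p\nmid D$. In the coordinates $(a,b)$, therefore, $T_pE(-1)^2$ becomes the orthogonal sum $\overline{\mathfrak c}\,T_pE(-1)\oplus\mathfrak c\,T_pE(-1)$. Both summands are unimodular, so the theta series can be chosen of level prime to all $p\notin S$.

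By Lemma \ref{lemma: reciprocity} and since $\overline\Omega/\Omega$ is algebraic, $\mu_w$ is a combination of products $\phi'_w\overline{\psi'_w}/A_w$ with algebraic coefficients independent of $w$. Each of these is a $K$-linear combination of the squares $\|\chi_w'\|^2$ with $\chi=\phi$, $\psi$, $\phi+\psi$ and $\phi+\sqrt{-D}\,\psi$.
\end{proof}

\section{Theta lifts of meromorphic functions}\label{sec: lift}
In this section $h$ is an admissible form of weight 0 for $\hat L$ with $c_h(0,\ell)=0$ for all $\ell$. We study the lift
$$\Phi_w(z,h)=\lim_{T\to\infty}\int_{\mathcal F_T}\Kk_w(\tau,z;h(\tau))\,\frac{du\,dv}{v^2}.$$

\begin{theorem}\label{thm: lift}
Let $\beta_i$ and $\phi_i$ be as in Lemma \ref{lemma: mu}. There is a $\Psi$ such that the family $G$ in \eqref{eqn: G} has the following properties.\\
(i) The divisor $\dv G-Z(h)$ is supported at the cusps.\\
(ii) If $m_\infty$ is its multiplicity at $\infty$, then $G_w+m_\infty\log|q^{1/M}|_w$ tends to 0 at $\infty$, for every place $w$.\\
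(iii) $G_w=\frac12\Phi_w(\cdot,h)$ outside a finite set, for every archimedean $w$.
\end{theorem}

For weakly holomorphic $h$ this is a case of \cite[Theorem 13.3]{Bo1}. We begin with the singularities and the Laplacian of the lift. Fix $v_1>1$ larger than the imaginary parts of all poles. Integration over $u$ gives
\begin{equation}\label{eqn: tail}
\Phi_w(z,h)=\int_{\mathcal F_{v_1}}\Kk_w\,\frac{du\,dv}{v^2}+\int_{v_1}^\infty\sum_{\ell\in W_w^2}c_h(-\deg\ell,\ell)\,e^{-4\pi vR(\ell,z)}\,\frac{dv}v .
\end{equation}
The first term is smooth in $z$, since $h$ is integrable on $\mathcal F_{v_1}$. In the second, $\deg\ell$ is bounded above and $c_h(-\deg\ell,\ell)=O(e^{2\pi v_1R(\ell,z)})$. Thus, near any point, it converges with all its derivatives once the finitely many terms with $R=0$ at that point are removed. For such a term we use
\begin{equation}\label{eqn: E1}
\int_{v_1}^\infty e^{-4\pi vR}\,\frac{dv}v=-\log R+(\text{an entire function of }R).
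\end{equation}
So $\frac12\Phi_w$ has the singularity $-m\log|z-z_0|$ at a point $z_0$ of multiplicity $m$ in $Z(h)$.

\begin{lemma}\label{lemma: Laplace}
Outside a finite subset of $X(M)$ we have $(\partial_x^2+\partial_y^2)\Phi_w=4\pi\mu_w$.
\end{lemma}
\begin{proof}
Consider the $\slz$-invariant form $\varpi=(\partial_\tau\Kk_w)(\tau,z;h(\tau))\,d\tau$, in which $h$ is not differentiated. By Lemma \ref{lemma: kernel}(ii), and since $h$ is holomorphic away from its poles,
$$y^2(\partial_x^2+\partial_y^2)\Phi_w=\frac2i\lim_{T\to\infty}\int_{\mathcal F_T}d\varpi .$$
Apply Stokes' theorem. The integral over $v=T$ tends to 0, by the estimate used for \eqref{eqn: tail}. A pole $\tau_0$ contributes $-2\pi i\,\epsilon_{\tau_0}^{-1}(\partial_\tau\Kk_w)(\tau_0,z;\varphi_{\tau_0})$ to $\int d\varpi$. Now use Lemma \ref{lemma: kernel}(iii).
\end{proof}

\begin{lemma}\label{lemma: Fourier}
For large $y$ write $\Phi_w(z,h)=\sum_nB_n(y)\e(nx)$.\\
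(i) For $n\neq0$ the function $e^{2\pi|n|y}B_n(y)$ tends to an algebraic number as $y\to\infty$.\\
(ii) $B_0(y)=I(h)\,y+o(1)$, where
$$I(h)=\lim_{T\to\infty}\int_{\mathcal F_T}\int_{\hat W}h(\tau)(0,m)\,dm\,\frac{du\,dv}{v^2}.$$
\end{lemma}
\begin{proof}
Write $h=\sum h_\lambda e_\lambda$. Choose a principal congruence subgroup $\Gamma$ of level at least 3 that fixes each $h_\lambda$, and fixes each $\hat e_\lambda$ under the linear action on $W_w^2$. Up to a rational factor, $\Phi_w$ is the sum over $\lambda$ of the truncated integrals of $h_\lambda(\tau)\Kk_w(z,\tau;\hat e_\lambda)$ over $\Gamma\backslash\h$. The coefficient $B_n$ comes from the vectors of degree $n$.

Let $n\neq0$. These vectors fall into finitely many free $\Gamma$-orbits. Let $\tau_\ell\in K\cap\h$ be $\ell_2/\ell_1$ or its conjugate, and let $d$ be the hyperbolic distance from $\tau$ to $\tau_\ell$. Then $R(\ell,\tau)=|n|\sinh^2(d/2)+\max(0,-n)$. After unfolding, $e^{2\pi|n|y}B_n(y)$ becomes a finite combination, with algebraic coefficients, of the integrals
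$$y\int_\h h_\lambda(\tau)\,e^{-4\pi|n|y\sinh^2(d/2)}\,\frac{du\,dv}{v^2}.$$
The integral of $|h_\lambda|$ over $d\le r$ is at most $\exp(Ce^r)$. So these integrals converge absolutely for large $y$, which justifies the unfolding, and the contribution of $d\ge\varepsilon$ tends to 0. The weight has total mass $1/|n|$. The mean of $h_\lambda$ over a small circle about $\tau_\ell$ is the constant term of its Laurent series in $(\tau-\tau_\ell)/(\tau-\overline\tau_\ell)$. This is algebraic by \eqref{eqn: CM Taylor}, whether or not $\tau_\ell$ is a pole. This proves (i).

For $n=0$ the vector $\ell=0$ contributes $I(h)y$. Any other vector of degree 0 determines the cusp $\ell_2/\ell_1$. Move this cusp to $\infty$ by $\slz$ and unfold. We obtain the integral over a vertical strip of a linear combination of components of $h$ against a weight $y\sum_{j\ge1}C_je^{-cj^2y/v}$, where $c>0$ and the $C_j$ are bounded. The part with $v>v_1$ vanishes, because $h$ has no constant terms. The integral of $|h_\lambda|$ over the part of the strip with $\varepsilon\le v\le v_1$ is $O(e^{C/\varepsilon})$. So the remaining part decays exponentially in $y$.
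\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lift}]
For $\gamma\in\slz$ we have $\Phi_w(\gamma z,h)=\Phi_w(z,h^\gamma)$, where $h^\gamma(\tau)(\ell)=h(\tau)(\gamma\ell)$. So Lemma \ref{lemma: Fourier} applies at every cusp. The inner integral in $I(h^\gamma)$ runs over the homomorphisms $\ell$ that kill a certain rank one summand of $\hat\Z(1)\oplus\hat\Z$. By the choice of $M$ it depends only on the reduction of this summand modulo $M$. That reduction is the preimage under $\eta'$ of the toric subgroup $\mu_M$ of the degenerate curve at the cusp. Hence $m_\xi=MI(h^\gamma)/4\pi$ depends only on the cusp $\xi\in X(M)(\Qb)$, and not on $w$.

Put
$$F_w=\tfrac12\Phi_w-\sum_i\beta_i\,\lambda_w\circ\phi_i .$$
By \eqref{eqn: lambda} we have $(\partial_x^2+\partial_y^2)(\lambda_w\circ\phi_i)=2\pi\|\phi'_{i,w}\|^2$. So Lemmas \ref{lemma: mu} and \ref{lemma: Laplace} show that $F_w$ is harmonic outside a finite set of algebraic points. At a cusp its Fourier coefficients of nonzero index are bounded, by Lemma \ref{lemma: Fourier}(i). Thus all singularities of $F_w$ are logarithmic, and they are described by the divisor
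\begin{equation}\label{eqn: divisor}
Z(h)+\sum_\xi m_\xi\,(\xi)-\sum_i\beta_i\,\phi_i^*(0),
\end{equation}
which is independent of $w$.

Take $w=w_0$. Near $\infty$ we have $F_{w_0}=a_0+a_0'y+\sum_{n>0}(a_nq^n+a_{-n}\overline q^{\,n})$. For $n\neq0$, the number $a_n$ is the limit of $e^{2\pi|n|y}$ times the $n$-th Fourier coefficient. The lift contributes an algebraic number, by Lemma \ref{lemma: Fourier}(i). The elliptic logarithm $t$ of $\phi_i(z)$ lies in $q^{1/M}\Qb[[q^{1/M}]]$. So the first term of \eqref{eqn: lambda} contributes an algebraic number and the second contributes 0. Hence $a_n\in\Qb$ for $n\ne0$.

If $\varsigma\in\mathrm{Aut}(\C/\Qb)$, then $(\partial F_{w_0})^\varsigma-\partial F_{w_0}$ is therefore a constant multiple of $dz$. It is invariant under $\Gamma(M)$, so it is zero. Thus $\partial F_{w_0}$ is defined over $\Qb$, and likewise $\partial\overline F_{w_0}$. By Lemma \ref{lemma: Wustholz}, the divisor \eqref{eqn: divisor} is $\dv\Psi$ for some $\Psi\in\Qb(X(M))^\times\otimes\Qb$. This proves (i). By Lemma \ref{lemma: G}(i) we can multiply $\Psi$ by a constant so that (ii) holds.

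For any archimedean $w$, the difference $\frac12\Phi_w-G_w$ now extends to a harmonic function on the compact curve, so it is constant. It vanishes at $\infty$ by (ii) and Lemma \ref{lemma: Fourier}(ii). This proves (iii).
\end{proof}

\section{Embedding argument}\label{sec: embedding}
We now write $f$ in the form $T_{L,N}h$. The idea comes from \cite{Bo1} and \cite{Via}. A partition of unity is used for a similar purpose in \cite{Li}.

Let $\mu$ run over the discriminant group of $D\ring_K$, and put $\theta_\mu=\sum_{k\in\mu+D\ring_K}\e(\Nm(k)\tau)$. Then $(T_{L,N}h)_\nu=\sum_\mu h_{\mu,\nu}\theta_\mu$. The numbers $\theta_\mu(\tau)$ are the values at the origin of a basis of sections of the $D^2$-th power of an ample line bundle on the abelian surface $\ring_K\otimes\C/(\Z+\Z\tau)$. By Lefschetz's theorem they do not all vanish. Open modular curves are affine, so there are weakly holomorphic forms $g_\mu$ of weight $-1$ over $\Qb$ with
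$$\sum_\mu g_\mu\theta_\mu=1 .$$
After averaging over $\slz$, the vector $g=(g_\mu)$ transforms with the representation dual to that of $(\theta_\mu)$. We fix $g$, which depends only on $K$.

\begin{lemma}\label{lemma: embedding}
Let $f$ be an admissible form of weight 1 and representation $\rho$. There is an admissible form $h$ of weight 0 for $\hat L$ such that $T_{L,N}h=f$, $c_h(0,\ell)=0$ for all $\ell$, and
\begin{equation}\label{eqn: residues}
\res_{\tau_0}h=g(\tau_0)\otimes\res_{\tau_0}f\qquad\text{for all }\tau_0\in\h .
\end{equation}
\end{lemma}
\begin{proof}
The form $g\otimes f$ has all these properties except the vanishing of the constant terms. Let $\Gamma$ be a principal congruence subgroup of level at least 3 on which all the representations involved are trivial. Consider the vectors $(k_\mu)$ of weakly holomorphic modular functions for $\Gamma$ with $\sum k_\mu\theta_\mu=0$. We claim that their constant terms at the cusps $\xi$ of $\Gamma$ can be prescribed arbitrarily.

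If not, there are numbers $\kappa_{\mu,\xi}$, not all zero, such that $\sum\kappa_{\mu,\xi}\mathrm{CT}_\xi(k_\mu)=0$ for all these vectors. Take the vector $g'\cdot(\theta_{\mu'}e_\mu-\theta_\mu e_{\mu'})$, where $g'$ is any weakly holomorphic form of weight $-1$. By Serre duality \cite[Theorem 3.1]{Bo2}, there is a form of weight 3 whose expansion at each cusp $\xi$ equals that of $\kappa_{\mu,\xi}\theta_{\mu'}-\kappa_{\mu',\xi}\theta_\mu$. The latter form has weight 1, so it vanishes. Hence all the $\theta_\mu$ are proportional. This is false, since only $\theta_0$ has a constant term. The claim follows, and it holds over $\Qb$ as well.

So there is a weakly holomorphic vector $h_1$ for $\Gamma$, defined over $\Qb$, such that $T_{L,N}h_1=0$ and $g\otimes f+h_1$ has no constant term at any cusp. Average $g\otimes f+h_1$ over $\slz/\Gamma$, for the action twisted by the Weil representation. The result is the required form $h$.
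\end{proof}

\section{Heights at the finite places}\label{sec: heegner}
Let $f$ be as in Theorem \ref{thm: main}. Let $h$ be any admissible form of weight 0 without constant terms such that $T_{L,N}h=f$, and let $G$ be given by Theorem \ref{thm: lift}. For $k\in K^\times$ put $m(k)=c_h(-\Nm(k),k)$. Almost all of these numbers vanish, and \eqref{eqn: T} gives
\begin{equation}\label{eqn: sum m}
\sum_km(k)=c_0(0)=0 .
\end{equation}
So $\zzz$ has multiplicity 0 in $\dv G$, and $G_w$ extends continuously to $\zzz$. Put $\alpha_1=\prod_kk^{m(k)}\in K^\times\otimes\Qb$.

\begin{theorem}\label{thm: finite}
Let $w$ lie above $p\notin S$. Then $G_w(\zzz)+\log|\alpha_1|_w$ equals the right side of \eqref{eqn: inert} if $p$ is inert, and equals 0 if $p$ splits.
\end{theorem}
\begin{proof}
The curve $X(M)$ has good reduction at $w$. Its cusps stay distinct and do not meet the CM points. So the constant in Lemma \ref{lemma: G}(ii) is zero, by Theorem \ref{thm: lift}(ii), and $G_w(z)=(z\cdot Z(h))_w\log p$ near $\zzz$.

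Let $\mathfrak O$ be the ring of Witt vectors of $\overline\F_p$. Since $p\nmid D$, the curve $E$ descends to $\mathfrak O$ as the canonical lift of $\overline E_w$ with its $\ring_K$-action. The completion of $X(M)$ at the reduction of $\zzz$ is the deformation space $\mathrm{Spf}\,\mathfrak O[[s]]$ of $\overline E_w$, where we take $s(\zzz)=0$. Let $\ell$ be a nonzero element of $\End(\overline E_w)\otimes\Z_{(p)}$. The locus where $\ell$ lifts to a map from the universal deformation to $E$ is flat over $\mathfrak O$ and is defined by one power series $\psi_\ell(s)$; see \cite[Section 6.8]{KM} and \cite[Section 5]{GK}. By \eqref{eqn: Z},
\begin{equation}\label{eqn: intersection}
(z\cdot Z(h))_w=\sum_\ell c_h(-\deg\ell,\ell)\,\ord_w\psi_\ell(s(z)).
\end{equation}

Suppose first that $\ell=k\in K$, so that $\psi_k(0)=0$. Over $\mathfrak O[s]/(s^2)$, Grothendieck--Messing theory says that $k$ lifts exactly when it preserves the Hodge filtrations. The Hodge line of the universal deformation is spanned by $\omega+s\omega'$, where $\omega,\omega'$ is a basis of $H^1_{\mathrm{dR}}(E/\mathfrak O)$. As $k^*\omega=k\omega$, the condition is $ks=0$. Thus $\psi_k$ is a unit times $ks$ modulo $s^2$. By \eqref{eqn: sum m}, the sum of these terms in \eqref{eqn: intersection} tends to $\ord_w\alpha_1$ as $z\to\zzz$. If $p$ splits, $\overline E_w$ is ordinary and there are no other terms.

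If $p$ is inert, the remaining terms are $\ell=k+x$, where $k\in K$, $x\neq0$ is antilinear, and both are integral at $p$. By \cite[Proposition 3.3]{Gr}, the endomorphism ring of $E$ modulo $p^n$ is, locally at $p$, equal to $\ring_K+p^{n-1}\End\overline E_w$. Hence
$$\ord_w\psi_{k+x}(0)=\tfrac12(1+\ord_p\deg x).$$
This does not depend on $k$. For $x$ in the class $\nu$, formula \eqref{eqn: T} gives
$$\sum_kc_h(-\Nm(k)-\deg x,\,k+x)=c_\nu(-\deg x).$$
Summing over $x$ we obtain the right side of \eqref{eqn: inert}.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}
Choose $h$ by Lemma \ref{lemma: embedding}, the $\beta_i$ and $\phi_i$ by Lemma \ref{lemma: mu}, and $G$ by Theorem \ref{thm: lift}. By Lemma \ref{lemma: G}(i) and \eqref{eqn: sum m} there is an $\alpha_0\in\Qb^\times\otimes\Qb$ such that
$$G_w(\zzz)=\sum_i\beta_i\lambda_w(P_i)-\log|\alpha_0|_w\qquad\text{for all }w.$$
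Put $\alpha=\alpha_0/\alpha_1$. Then $n_w=G_w(\zzz)+\log|\alpha_1|_w$, and Theorem \ref{thm: finite} gives \eqref{eqn: inert} and \eqref{eqn: split}.

Let $w$ be archimedean. The terms of \eqref{eqn: tail} with $R(\ell,\zzz)=0$ are those with $\ell=k\in K^\times$. At $z=\zzz$ their sum vanishes, by \eqref{eqn: sum m}. So $\Phi_w(\zzz,h)$ converges, and it equals $(f,\Theta_w)^{\reg}$ by \eqref{eqn: see-saw}. Near $\zzz$ we have $R(k,z)=\Nm(k)R(1,z)$. By \eqref{eqn: E1} and \eqref{eqn: sum m}, the contribution of these terms tends to $-\sum m(k)\log\Nm(k)$ as $z\to\zzz$. All other terms are continuous at $\zzz$. Theorem \ref{thm: lift}(iii) now gives
$$G_w(\zzz)=\tfrac12(f,\Theta_w)^{\reg}-\log|\alpha_1|_w ,$$
which is \eqref{eqn: arch}. If $f$ has no poles in $\h$, then $\mu_w=0$ and no $\phi_i$ are needed. \qed

\begin{proof}[Proof of Corollary \ref{cor: height}]
By the product formula, the weighted sum of the $n_w$ over all places is $\sum\beta_i\hat h(P_i)$. For $w\mid p$ we have $n_w\in\Qb\log p$.
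\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: values}]
Enlarge $S$ so that it contains the primes dividing the conductor of $\tau_0$. Let $\Gamma$ be a principal congruence subgroup of level at least 3 on which $\rho$ is trivial. There is a form $f_1$ of weight 1 for $\Gamma$, over $\Qb$, whose only pole on $\Gamma\backslash\h$ is a simple pole at $\tau_0$. By Serre duality we can add a weakly holomorphic form to make all its constant terms zero, since no nonzero form of weight 1 is constant. Let $f$ be the average of $f_1e_\nu$ over $\slz/\Gamma$.

By Stokes' theorem, $(f,\Theta_w)^{\reg}$ is the constant term of $\langle f,\widetilde\Theta^+\rangle$ plus a nonzero rational multiple of $2\pi i\,\widetilde\Theta_\nu(\tau_0)\res_{\tau_0}f_1$. Here $\widetilde\Theta^+$ is the holomorphic part. The constant term is a combination of logarithms, by hypothesis. By \eqref{eqn: CM Taylor} we have $2\pi i\res_{\tau_0}f_1\in\frac\pi\Omega\Qb^\times$. Now apply \eqref{eqn: arch}.
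\end{proof}

\section{Example}
We prove \eqref{eqn: example}. Take $D=7$, $S=\{7\}$, $\hat N=\hat U\cap\End\hat\Lambda$ and $\tau_0=(1+\sqrt{-7})/2$. Every $\Theta_w$ is the vector $\Theta=(\theta_\nu)$ of the introduction. Let $h$ be the characteristic function of $\End\hat\Lambda$ divided by $j(\tau)+3375$. Then $f=T_{L,N}h=\Theta/(j+3375)$. This form has no coefficients with $t\le0$. So $Z(h)=0$, $\alpha_1=1$, and $n_w=0$ at all finite places not above 7.

The function $\mu_w$ is a constant multiple of $\sum_\nu|\vartheta_\nu|^2$, where the forms $\vartheta_\nu=\sum_{a\equiv\nu}a\,\e(\Nm(a)z/7)$ lie in $S_2(\Gamma(7))$. Since $h$ itself has level one, we can take $M=7$. The group $\mathrm{PSL}_2(\F_7)$ fixes $\mu_w\,dx\,dy$ and acts irreducibly on $S_2(\Gamma(7))$. Let $\phi:X(7)\to X_0(49)=E$ be the map $z\mapsto z/7$, which has degree 3. By Schur's lemma,
$$\mu_w=\beta\sum_{\gamma\in\mathrm{PSL}_2(\F_7)}\|(\phi\circ\gamma)'_w\|^2$$
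for a constant $\beta$. So the $\phi_i$ can be taken to be the maps $\phi\circ\gamma$, translated by the torsion points $-\phi(\gamma\infty)$.

To find $\beta$, apply Stokes' theorem to $E_2^*\,d\tau/(j+3375)$, where $E_2^*=E_2-3/\pi v$. The classical value $E_2^*E_4/E_6=5/21$ at $\tau_0$ gives
$$I(h)=\frac{2\pi^2i}3\,\frac{E_2^*(\tau_0)}{j'(\tau_0)}=4\pi m,\qquad m=\frac1{170100}.$$
Thus $\dv G=m\,j^*(\infty)$, which has degree $168m$. Its degree is also $168\cdot3\beta$, so $\beta=m/3$. Each of the 56 points $P$ occurs three times among the $\phi(\gamma\zzz)$. Hence $\sum\beta_i\hat h(P_i)=m\sum_P\hat h(P)$.

In this example the places $w\mid7$ can be treated directly. The curve $X(7)$ has good reduction over $\Qb_7$. The quotient of its smooth model by $\mathrm{PSL}_2(\F_7)$ is the model of the $j$-line attached to the disc $|j-1728|_w\le7^{-7/4}$; see \cite{BW}. Lemma \ref{lemma: G}(ii) and Theorem \ref{thm: lift}(ii) give
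$$G_w=m\log\max\big(|j-1728|_w,\,7^{-7/4}\big).$$
Since $3375+1728=3^6\cdot7$, we get $n_w=-m\log7$. The sum over all places is therefore
$$\tfrac12(f,\Theta)^{\reg}-m\log7=m\sum_P\hat h(P),$$
which is \eqref{eqn: example}.

The points $P$ are defined over the ring class field of conductor 7. The inert primes 3 and 5 split completely in this extension of $K$, and $|E(\F_9)|=16$, $|E(\F_{25})|=36$. So at most four of the 56 points are torsion, and the sum of heights in \eqref{eqn: example} is positive.

\end{document}
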